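\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\NL}{\widetilde{\mathcal L}}
\newcommand{\BB}{\mathcal B}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\Pne}{P_{\mathrm{ne}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[The optimal uniqueness threshold]{The optimal uniqueness threshold for equilibrium states of solenoid-like attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
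We consider the attractors of Castro and Nascimento, which lie over non-uniformly expanding local diffeomorphisms. We determine the optimal bound on the oscillation of a H\"older potential that guarantees a unique equilibrium state, as a function of the dimension, the two expansion constants, and the proportion of non-expanding branches. Up to and including this bound the equilibrium state is unique and exponentially mixing. Beyond it there are $C^\infty$ examples with two ergodic equilibrium states. The main tool is Ruelle's folding entropy.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a continuous map of a compact metric space and $\ph$ a continuous function, or \emph{potential}. The \emph{topological pressure} $P(\ph)$ is the supremum of $h_\mu(f)+\int\ph\,d\mu$ over invariant probability measures, and the measures attaining it are the \emph{equilibrium states}. By the work of Sinai, Ruelle, and Bowen, a H\"older potential on a transitive uniformly hyperbolic system has exactly one equilibrium state \cite{Bow}.

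Without uniform hyperbolicity the potential has to be restricted, most often by bounding its oscillation. For non-uniformly expanding maps such results are due to Oliveira and Viana \cite{OV08} and Varandas and Viana \cite{VV}. Castro and Nascimento \cite{CN} studied the measure of maximal entropy for attractors that fiber over these maps. Fisher and Oliveira \cite{FO} then gave explicit conditions for uniqueness of equilibrium states on the same attractors, using the method of Climenhaga and Thompson \cite{CT}. In this paper we weaken their conditions and show that the resulting bound on the oscillation is the best possible.

We begin with the base map. Let $N$ be a closed connected Riemannian manifold of dimension $m$, and let $g\colon N\to N$ be a topologically exact $C^1$ local diffeomorphism of degree $d\ge2$. Write $L(x)=\|Dg(x)^{-1}\|$. The following hypotheses involve constants $0<\lambda_u<1<L$ and a nonempty open set $\Omega\subset N$.
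\begin{itemize}
\item[(H1)] $L(x)\le L$ on $\Omega$, and $L(x)<\lambda_u$ outside $\Omega$.
\item[(H2)] $\Omega$ is covered by $q<d$ sets on each of which $g$ is injective.
\end{itemize}

Next we describe the attractor. Let $M$ be a compact manifold, $f\colon M\to M$ a $C^1$ diffeomorphism onto its image, and $\pi\colon M\to N$ a continuous surjection with $\pi\circ f=g\circ\pi$. Put $\Lambda=\bigcap_{n\ge0}f^n(M)$ and $\Lambda_y=\Lambda\cap\pi^{-1}(y)$. We always assume the following.
\begin{itemize}
\item[(H3)] There is $\lambda_s\in(0,1)$ such that $\dist(fz,fz')\le\lambda_s\dist(z,z')$ whenever $\pi(z)=\pi(z')$.
\item[(H4)] The map $\pi|_\Lambda$ is H\"older, and $y\mapsto\Lambda_y$ is H\"older for the Hausdorff distance.
\end{itemize}
Condition (H4) follows from the holonomy hypothesis of \cite{FO}, even when the holonomies are only given between nearby fibers.

The main theorem of \cite{FO} gives a unique equilibrium state for a H\"older potential with $\Psi(\ph)<P(\ph)$, where
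\[
\Psi(\ph)=\alpha\sup_{\pi^{-1}\Omega_\rho}\ph+(1-\alpha)\sup_\Lambda\ph+\log q+\eps(\alpha)+m\log L .
\]
Here $\Omega_\rho$ is a neighborhood of $\Omega$, the number $\alpha$ is smaller than $\alpha_*=\log\lambda_u/(\log\lambda_u-\log L)$, and $\eps(\alpha)$ is the combinatorial error term of \cite[Lemma 3.1]{VV}. In place of $\Psi$ we use
\[
\Gamma(\ph)=\inf_{s\ge m-1}\ \log\ \max_{x\in N}\sum_{g(y)=x}e^{\bar\ph(y)}L(y)^s,
\qquad\text{where }\bar\ph(y)=\max_{\Lambda_y}\ph .
\]
We call an ergodic measure on $\Lambda$ or $N$ \emph{expanding} if its projection to $N$ has only positive Lyapunov exponents.

\begin{theorem}\label{t.unique}
Let $\ph\colon\Lambda\to\RR$ be H\"older with $\Gamma(\ph)<P(\ph)$. Then $(\Lambda,f,\ph)$ has a unique equilibrium state. This measure is expanding and has exponential decay of correlations for H\"older observables. Moreover, $t\mapsto P(\ph+t\psi)$ is analytic near $0$ for every H\"older $\psi$.
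\end{theorem}

This theorem does not need (H1) or (H2). When they hold we have $\Gamma(\ph)\le\Psi(\ph)-\log L$ (Proposition \ref{p.pressure}), so it covers every potential treated in \cite[Theorem 1.1]{FO}.

In \cite[Theorem 1.2]{FO} the oscillation is required to be less than $\log d-\log q-\eps(\alpha)-m\log L$. To state the optimal bound, for $\theta\in(0,1)$ define
\[
\Delta=\Delta(m,\theta,L,\lambda_u)=-\min_{s\ge m-1}\log\big(\theta L^s+(1-\theta)\lambda_u^s\big).
\]

\begin{theorem}\label{t.variation}
Let $m\ge2$ and assume (H1) and (H2) with $q\le\theta d$. If $\ph\colon\Lambda\to\RR$ is H\"older and
\[
\sup\ph-\inf\ph\le\Delta,
\]
then all the conclusions of Theorem \ref{t.unique} hold.
\end{theorem}

The next result shows that $\Delta$ cannot be increased for any value of the parameters.

\begin{theorem}\label{t.optimal}
Let $m\ge2$, $\theta\in(0,1)$, and $0<\lambda_u<1<L$. Let $\delta\ge0$ satisfy $\delta>\Delta$. Then there are a $C^\infty$ system over the flat torus $\TT^m$ satisfying (H1)--(H4) with $q\le\theta d$, and a $C^\infty$ potential with $\sup\ph-\inf\ph\le\delta$, that have at least two ergodic equilibrium states. If $\Delta<0$ one can take $\ph=0$.
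\end{theorem}

By convexity in $s$, we have $\Delta\ge0$ exactly when
\begin{equation}\label{eq.mme}
\theta L^{m-1}+(1-\theta)\lambda_u^{m-1}\le1 .
\end{equation}
So \eqref{eq.mme} is necessary and sufficient for all systems with these parameters to have a unique measure of maximal entropy. In particular, the exponent $m-1$ in the definition of $\Gamma$ cannot be lowered. For example, if $m=2$, $\theta=1/4$, and $\lambda_u=1/2$, the exact range is $L\le5/2$. The constant $\log d-\log q$ of \cite{VV} is the limit of $\Delta$ as $L\to1$ with $\theta=q/d$, and it exceeds $\Delta$ for every $L>1$.

The optimality concerns the proportion $q/d$. Our examples have large degree, and we do not determine the best constant for a prescribed pair $(q,d)$. Dimension one is different: nonexpanding measures have zero entropy there, and the classical bound $\log d$ of Hofbauer and Keller \cite{HK} applies.

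Theorems \ref{t.unique} and \ref{t.variation} are deduced from a result that involves no constants. Let $\Pne(\ph)$ be the supremum of $h_\mu+\int\ph\,d\mu$ over ergodic measures that are not expanding, with $\sup\emptyset=-\infty$. For a potential $\phi$ on $N$ let
\[
\LL_\phi u(x)=\sum_{g(y)=x}e^{\phi(y)}u(y).
\]
This operator has a \emph{spectral gap} on the H\"older space $C^\beta(N)$ if its spectral radius is an algebraically simple eigenvalue and the rest of its spectrum lies in a smaller disc. By Lemma \ref{l.reduction}, each H\"older potential on $\Lambda$ is cohomologous to a H\"older function of the base point.

\begin{theorem}\label{t.gap}
Let $\ph\colon\Lambda\to\RR$ be H\"older and cohomologous to $\phi\circ\pi$, where $\phi\in C^\gamma(N)$ and $0<\gamma\le1$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Pne(\ph)<P(\ph)$.
\item For every $\phi'$ near $\phi$ in $C^\gamma(N)$, the operator $\LL_{\phi'}$ has a spectral gap on some $C^\beta(N)$ with $0<\beta\le\gamma$, and its leading eigenvalue is $e^{P(\phi')}$.
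\end{enumerate}
When they hold, so do all the conclusions of Theorem \ref{t.unique}.
\end{theorem}

It is not enough to ask (ii) for $\phi'=\phi$ only. Our example with two measures of maximal entropy satisfies that weaker condition.

Several parts of Theorem \ref{t.gap} have close precedents. For $C^{1+}$ maps, uniqueness under (i) follows from the work of Pinheiro and Varandas \cite{PV}. Ramos and Viana \cite{RV} proved uniqueness for hyperbolic potentials, also for skew products. Spectral gaps were obtained under smallness assumptions on the potential in \cite{CV,ASR,BBCS}, and a weighted sum similar to the one in $\Delta$ appears in the hypotheses of Castro and Varandas \cite{CV}. Bomfim and Carneiro \cite{BC} derived a spectral gap from a pressure gap for expansive maps and smooth potentials, using the estimates of Campbell and Latushkin \cite{CL}. Our proof that (i) implies (ii) follows the same outline, without expansivity.

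Criteria for measures of maximal entropy in terms of the growth of $Dg$, rather than its inverse, were given by Oliveira and Viana \cite{OV06} and by Delplanque and Li \cite{DL}. Ghezal \cite{Gh} proved that a $C^\infty$ local diffeomorphism of a surface with $\htop(g)>\log d$ has finitely many ergodic measures of maximal entropy. Our example with two such measures has $\htop(g)=\log d$. The main contribution of the present paper is the constant $\Delta$ and the proof that it is optimal.

Section \ref{s.background} reviews folding entropy and the results we quote. Section \ref{s.tools} reduces the problem to the base, bounds $\Pne$, and studies the transfer operator. Theorems \ref{t.unique}, \ref{t.variation}, and \ref{t.gap} are proved in Section \ref{s.proofs}. Section \ref{s.examples} constructs the examples for Theorem \ref{t.optimal}.

\section{Background}\label{s.background}

\subsection{Lyapunov exponents}

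The functions $a_n(x)=\log\|Dg^n(x)^{-1}\|$ form a continuous subadditive sequence. For a $g$-invariant probability measure $\mu$ put
\[
\chi(\mu)=\lim_n\frac1n\int a_n\,d\mu=\inf_n\frac1n\int a_n\,d\mu .
\]
The function $\chi$ is upper semicontinuous, and $\chi(\mu)$ is the average of $\chi$ over the ergodic components of $\mu$. If $\mu$ is ergodic, then $-\chi(\mu)$ is its smallest Lyapunov exponent, so $\mu$ is expanding exactly when $\chi(\mu)<0$.

\subsection{Folding entropy and pressure}

Let $\sigma$ be a probability measure on $N$, not necessarily invariant. Write $\sigma=\int p_x\,d(g_*\sigma)(x)$, where $p_x$ is a probability vector on $g^{-1}(x)$. The \emph{folding entropy} of Ruelle \cite{Ru96} is
\[
F(\sigma)=\int H(p_x)\,d(g_*\sigma)(x)=H_\sigma(\xi\mid g^{-1}\BB)=\inf_\zeta H_\sigma(\xi\mid g^{-1}\zeta).
\]
Here $\BB$ is the Borel $\sigma$-algebra, $\xi$ is any finite partition into sets on which $g$ is injective, and $\zeta$ runs over finite partitions. The last formula shows that $F$ is concave. Using partitions with null boundaries, it also shows that $F$ is upper semicontinuous.

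Now let $\mu$ be invariant. Then $F(\mu)\le\min\{\log d,h_\mu(g)\}$, and the folding entropy of $\mu$ for $g^n$ is $nF(\mu)$. Invariant sets belong to $g^{-1}\BB$, so $F(\mu)$ is the average of $F$ over the ergodic components. For continuous $\phi$, Jensen's inequality on each fiber gives
\begin{equation}\label{eq.gibbs}
F(\mu)+\int\phi\,d\mu\le\int\log\LL_\phi1\,d\mu ,
\end{equation}
with equality if and only if $p_x(y)=e^{\phi(y)}/\LL_\phi1(x)$ for almost every $x$. Define
\[
P_F(\phi)=\max_\mu\Big\{F(\mu)+\int\phi\,d\mu\Big\}\le P(\phi),
\]
where $\mu$ runs over invariant measures. We call the measures attaining this maximum \emph{$F$-maximizers} for $\phi$.

The next two lemmas are known; see \cite{LS,ABL} for the first and \cite{Ru96,Liu} for the second. We give the short proofs in our setting.

\begin{lemma}\label{l.vp}
For continuous $\phi$ we have $P_F(\phi)=\lim_n\frac1n\log\|\LL_\phi^n1\|_\infty$. In particular, $P_F(0)=\log d$.
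\end{lemma}

\begin{proof}
Applying \eqref{eq.gibbs} to $g^n$ gives one inequality. For the other, choose $x_n$ with $Z_n:=\LL^n_\phi1(x_n)=\|\LL^n_\phi1\|_\infty$. Let $\sigma_n$ give mass $e^{S_n\phi(y)}/Z_n$ to each $y\in g^{-n}(x_n)$, where $S_n\phi$ is the Birkhoff sum, and let $\mu_n=\frac1n\sum_{i<n}g^i_*\sigma_n$. By the chain rule for entropy and concavity,
\[
\log Z_n=\sum_{i<n}F(g^i_*\sigma_n)+\int S_n\phi\,d\sigma_n\le n\Big(F(\mu_n)+\int\phi\,d\mu_n\Big).
\]
Limit points of $\mu_n$ are invariant, and $F$ is upper semicontinuous.
\end{proof}

\begin{lemma}\label{l.folding}
If $\mu$ is ergodic with exponents $\lambda_1,\dots,\lambda_m$, then
\[
h_\mu(g)\le F(\mu)+\sum_i\max\{-\lambda_i,0\}.
\]
Consequently $h_\mu(g)=F(\mu)$ if $\chi(\mu)\le0$, and $h_\mu(g)\le F(\mu)+(m-1)\chi(\mu)$ if $\chi(\mu)\ge0$.
\end{lemma}

\begin{proof}
Fix $n$ and a finite partition $\xi$ such that $g^n$ is injective on every ball of radius $2\diam\xi$. Let $\zeta_\eps$ be a Voronoi partition of a maximal $\eps$-separated set. Its atoms have diameter at most $2\eps$ and contain balls of radius $\eps/2$. We have
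\[
h_\mu(g^n,\zeta_\eps)\le H_\mu(\zeta_\eps\mid g^{-n}\zeta_\eps)\le H_\mu(\xi\mid g^{-n}\zeta_\eps)+H_\mu(\zeta_\eps\mid\xi\vee g^{-n}\zeta_\eps).
\]
As $\eps\to0$, the left side tends to $nh_\mu(g)$ and the first term on the right tends to $nF(\mu)$.

For small $\eps$, the atom of $\xi\vee g^{-n}\zeta_\eps$ containing $x$ lies in the image of the closed $2\eps$-ball about $g^nx$ under the inverse branch through $x$. In exponential coordinates this image is within $\eps$ of an ellipsoid with semi-axes $2\eps s_i(x)$, where the $s_i(x)$ are the singular values of $Dg^n(x)^{-1}$. Comparing volumes, it meets at most $C\prod_i\max\{1,s_i(x)\}$ atoms of $\zeta_\eps$, with $C$ depending only on $m$. Hence
\[
nh_\mu(g)\le nF(\mu)+\log C+\int\sum_i\log^+s_i\,d\mu .
\]
Divide by $n$ and apply the Oseledets theorem to obtain the first assertion.

For the last assertion, if some exponent is positive then at most $m-1$ are negative. If none is positive, then $h_\mu(g)=0$ by Ruelle's inequality \cite{Ru78}.
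\end{proof}

\subsection{General results}\label{ss.general}

We use three further theorems.
\begin{itemize}
\item (Hennion \cite{Hen}) Suppose $\LL$ is bounded on $C^0(N)$ and on $C^\beta(N)$, and $|\LL^nu|_\beta\le\sigma^n|u|_\beta+C\|u\|_\infty$ for some $n$ and all $u$, where $|\cdot|_\beta$ is the H\"older seminorm. Then the essential spectral radius of $\LL$ on $C^\beta(N)$ is at most $\sigma$.
\item (Newhouse \cite{New}) For a $C^\infty$ map of a compact manifold, $\mu\mapsto h_\mu$ is upper semicontinuous.
\item (Katok \cite{Ka}; see \cite[Theorem 3.3]{ACW}, and \cite{Yang} for noninvertible maps) If an ergodic measure of a $C^2$ system has entropy larger than $h>0$ and no zero exponent, then there is a hyperbolic horseshoe with entropy larger than $h$. Since horseshoes persist, all $C^1$-close systems have topological entropy larger than $h$.
\end{itemize}

\section{Reduction to the base, nonexpanding measures, and the spectral gap}\label{s.tools}

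\subsection{Reduction to the base}

By (H3), for each backward orbit $(y_n)_{n\ge0}$ of $g$ the nested compact sets $f^n(\pi^{-1}y_n)$ intersect in a single point. Thus $f|_\Lambda$ is conjugate to the natural extension of $g$. It follows that $\pi_*$ is a bijection between the invariant measures of $f|_\Lambda$ and those of $g$, and that it preserves entropy and ergodicity.

By (H4) there is $a\in(0,1]$ such that the fiberwise maximum $\bar v$ of any $v\in C^\gamma(\Lambda)$ satisfies
\begin{equation}\label{eq.bar}
|\bar v|_{a\gamma}\le C|v|_\gamma .
\end{equation}
The following is a version of Sinai's lemma \cite{Bow} that needs no holonomies.

\begin{lemma}\label{l.reduction}
For every H\"older $\ph\colon\Lambda\to\RR$ there are H\"older functions $u$ on $\Lambda$ and $\phi$ on $N$ with $\ph+u-u\circ f=\phi\circ\pi$.
\end{lemma}

\begin{proof}
Suppose $\ph\in C^\gamma(\Lambda)$. For $z,z'$ in the same fiber let
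\[
D(z,z')=\sum_{n\ge0}\big(\ph(f^nz')-\ph(f^nz)\big),\qquad u(z)=\max_{z'\in\Lambda_{\pi z}}D(z,z').
\]
Then $u(z)-u(z')=D(z,z')$, so $\ph+u-u\circ f$ is constant on fibers.

The function $u_n=\overline{S_n\ph}\circ\pi-S_n\ph$ satisfies $\|u-u_n\|_\infty\le C\lambda_s^{\gamma n}$. Since $f$ is Lipschitz and $\pi|_\Lambda$ is H\"older, \eqref{eq.bar} gives $|u_n|_{\gamma'}\le CA^n$ for some $\gamma'>0$ and $A>1$ independent of $n$. Taking $n$ proportional to $|\log\dist(z,z')|$ shows that $u$ is H\"older. Then $\phi=\overline{\ph+u-u\circ f}$ is H\"older by \eqref{eq.bar}.
\end{proof}

In particular $P(\ph)=P(\phi)$ and $\Pne(\ph)=\Pne(\phi)$, and $\pi_*$ is a bijection between the equilibrium states of $\ph$ and those of $\phi$.

\subsection{Pressure estimates for nonexpanding measures}

For $t\in[0,1]$ let
\[
\ell(t)=t\log L+(1-t)\log\lambda_u,\qquad H_{q,d}(t)=-t\log\frac tq-(1-t)\log\frac{1-t}{d-q}.
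\]
The function $\ell$ is increasing and vanishes at $\alpha_*$. The concave function $H_{q,d}(t)$ is the largest entropy of a probability vector on $d$ points that gives mass $t$ to $q$ specified points.

\begin{proposition}\label{p.pressure}
For continuous $\ph$ we have $\Pne(\ph)\le\Gamma(\ph)$. Under (H1) and (H2) we also have $\Gamma(\ph)\le\Psi(\ph)-\log L$.
\end{proposition}

\begin{proof}
Let $\mu$ be ergodic and not expanding, let $\nu=\pi_*\mu$, and let $s\ge m-1$. Since $0\le\chi(\nu)\le\int a_1\,d\nu$, Lemma \ref{l.folding} and \eqref{eq.gibbs} give
\[
h_\mu(f)+\int\ph\,d\mu\le F(\nu)+\int(\bar\ph+sa_1)\,d\nu\le\log\|\LL_{\bar\ph+sa_1}1\|_\infty .
\]
This proves the first claim.

For the second, let $\bar H(t)=\max_{t'\ge t}H_{q,d}(t')$. By its definition, $\log q+\eps(\alpha)$ bounds the growth rate of the number of words, in an alphabet of at least $d$ letters, in which $q$ given letters have total frequency at least $\alpha$. Hence $\log q+\eps(\alpha)\ge\bar H(\alpha)$. Put
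\[
G(t)=\bar H(t)+t\sup_\Omega\bar\ph+(1-t)\sup_\Lambda\ph .
\]
This function is concave and nonincreasing, so there is $s_0\ge0$ with $G(t)+s_0\ell(t)\le G(\alpha_*)$ for all $t$.

Each point has at most $q$ preimages in $\Omega$. So a probability vector on $g^{-1}(x)$ that gives mass $t$ to $\Omega$ has entropy at most $\bar H(t)$. Using $\log\sum_ye^{v(y)}=\max_p\{H(p)+\sum_yp(y)v(y)\}$ and taking $s=s_0+m-1$, we obtain
\[
\Gamma(\ph)\le\max_t\{G(t)+s\ell(t)\}\le G(\alpha_*)+(m-1)\log L .
\]
Finally, $G(\alpha_*)\le G(\alpha)\le\Psi(\ph)-m\log L$.
\end{proof}

\subsection{The spectral gap}

\begin{proposition}\label{p.spectral}
For $\phi\in C^\gamma(N)$ the following are equivalent.
\begin{enumerate}[(a)]
\item Every $F$-maximizer $\mu$ for $\phi$ has $\chi(\mu)<0$.
\item $\LL_\phi$ has a spectral gap on $C^\beta(N)$ for all sufficiently small $\beta>0$.
\item $\LL_\phi$ has a spectral gap on $C^\beta(N)$ for some $\beta\in(0,\gamma]$.
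\end{enumerate}
In this case the leading eigenvalue is $r=e^{P_F(\phi)}$, and there is a unique $F$-maximizer $\mu_\phi$. For $\beta$ as in (c) there are $C>0$ and $\vartheta<1$ such that
\begin{equation}\label{eq.decay}
\Big|\int u\cdot v\circ g^n\,d\mu_\phi-\int u\,d\mu_\phi\int v\,d\mu_\phi\Big|\le C\vartheta^n\|u\|_\beta\|v\|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
Write $\LL=\LL_\phi$. By Lemma \ref{l.vp}, $r$ is the spectral radius of $\LL$ on $C^0(N)$, and the spectral radius on $C^\beta(N)$ is at least $r$.

\emph{Step 1: (a) implies quasi-compactness for small $\beta$.}
The set of $F$-maximizers is compact. The condition $\int a_n\,d\mu<0$ is open in $\mu$ and passes from $n$ to its multiples. So there is $n_0$ such that $\psi=a_{n_0}/n_0$ has negative integral for every $F$-maximizer.

We claim that $P_F(\phi+\beta\psi)<P_F(\phi)$ for small $\beta>0$. Otherwise there are $\beta_i\to0$ and $F$-maximizers $\mu_i$ for $\phi+\beta_i\psi$ with $\int\psi\,d\mu_i\ge0$. Any limit of the $\mu_i$ is an $F$-maximizer for $\phi$ with $\int\psi\,d\mu\ge0$, a contradiction.

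Fix such a $\beta\le\gamma$. Subadditivity gives $a_n\le S_n\psi+C$. By Lemma \ref{l.vp} there is then $n$ with
\[
\sigma^n:=2\max_x\sum_{g^n(y)=x}e^{S_n\phi(y)+\beta a_n(y)}<r^n .
\]
If $x,x'$ are close enough, their preimages under $g^n$ can be paired so that $\dist(y,y')\le2e^{a_n(y)}\dist(x,x')$. Therefore
\[
|\LL^nu(x)-\LL^nu(x')|\le\big(\sigma^n|u|_\beta+C\|u\|_\infty\big)\dist(x,x')^\beta .
\]
For the remaining pairs this holds trivially after increasing $C$. By Hennion's theorem the essential spectral radius is at most $\sigma<r$.

\emph{Step 2: quasi-compactness on $C^\beta(N)$ implies the gap and the last assertions.}
The spectral values of maximal modulus are eigenvalues with continuous eigenfunctions, so their modulus is $r$. If $u$ is such an eigenfunction with $\|u\|_\infty=1$, then $\LL|u|\ge r|u|$. Hence for real $z>r$,
\[
(z-\LL)^{-1}1\ge(z-\LL)^{-1}|u|\ge|u|/(z-r).
\]
So the meromorphic function $(z-\LL)^{-1}1$ has a pole at $r$. Its leading Laurent coefficient is a nonzero function $w\ge0$ in $C^\beta(N)$ with $\LL w=rw$. Exactness gives $w>0$.

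Let $\NL=\LL_{\tilde\phi}$, where $\tilde\phi=\phi+\log w-\log w\circ g-\log r$. This operator is conjugate to $\LL/r$, and $\NL1=1$. Suppose that $\NL u=zu$ with $|z|=1$, and that $|u|$ is maximal at $x$. Then $u=z^nu(x)$ on $g^{-n}(x)$. By exactness these sets become arbitrarily dense as $n\to\infty$, so $u$ is constant. There is no Jordan block at $1$, because $\|\NL^n\|_{C^0}=1$. This proves the gap. Thus there is a probability measure $\mu_\phi$ with
\begin{equation}\label{eq.conv}
\Big\|\NL^nu-\int u\,d\mu_\phi\Big\|_\beta\le C\vartheta^n\|u\|_\beta .
\end{equation}
It is the only probability measure fixed by $\NL^*$, it is $g$-invariant, and it satisfies \eqref{eq.decay}. By the equality case of \eqref{eq.gibbs} for $\tilde\phi$, it is the only $F$-maximizer.

\emph{Step 3: (c) implies (a).}
Step 2 applies. Fix $x$ and $n$, and let $u(y)=\dist(y,g^{-n}x)^\beta$. The norm $\|u\|_\beta$ is bounded independently of $x$ and $n$, and $\NL^nu(x)=0$. For a unit vector $v\in T_xN$, \eqref{eq.conv} gives
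\[
\sum_{g^n(y)=x}e^{S_n\tilde\phi(y)}\|Dg^n(y)^{-1}v\|^\beta=\lim_{t\downarrow0}t^{-\beta}\NL^nu(\exp_xtv)\le C\vartheta^n .
\]
Summing over an orthonormal basis yields $\NL^n(e^{\beta a_n})\le mC\vartheta^n$. Integrate with respect to $\mu_\phi$ and apply Jensen's inequality to get $\beta\chi(\mu_\phi)\le\log\vartheta<0$.
\end{proof}

\section{Proof of Theorems \ref{t.unique}, \ref{t.variation}, and \ref{t.gap}}\label{s.proofs}

\begin{proof}[Proof of Theorem \ref{t.gap}]
Assume (i), so that $\Pne(\phi)<P(\phi)$. Expanding measures have $h_\mu=F(\mu)$, hence $P(\phi)=P_F(\phi)$. Almost every ergodic component of an $F$-maximizer is then an equilibrium state, and so is expanding. Thus Proposition \ref{p.spectral} applies. Condition (i) is open in the uniform norm, and (ii) follows.

Almost every ergodic component of an equilibrium state for $\phi$ is an expanding equilibrium state, and hence an $F$-maximizer. So $\mu_\phi$ is the unique equilibrium state for $\phi$, and its lift $\mu$ to $\Lambda$ is the unique one for $\ph$. Analyticity of the pressure follows from Lemma \ref{l.reduction} and the perturbation theory of a simple isolated eigenvalue.

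Let $u,v\in C^{\gamma'}(\Lambda)$, and put $u_k=\overline{u\circ f^k}$ and $v_k=\overline{v\circ f^k}$. Then $\|u\circ f^k-u_k\circ\pi\|_\infty\le C\lambda_s^{\gamma'k}|u|_{\gamma'}$, and similarly for $v$. By \eqref{eq.bar}, $\|u_k\|_\beta\le CA^k\|u\|_{\gamma'}$ for small $\beta$ and some $A>1$. Invariance of $\mu$ and \eqref{eq.decay} give
\[
\Big|\int u\cdot v\circ f^n\,d\mu-\int u\,d\mu\int v\,d\mu\Big|\le C\big(\lambda_s^{\gamma'k}+A^k\vartheta^n\big)\|u\|_{\gamma'}\|v\|_{\gamma'} .
\]
Taking $k=\lfloor cn\rfloor$ with $c>0$ small gives exponential decay.

Now assume (ii). By perturbation theory, $t\mapsto P(\phi+t\psi)$ is differentiable at $0$ for every $\psi\in C^\gamma(N)$. Let $\mu_i$ be ergodic measures with $h_{\mu_i}+\int\phi\,d\mu_i\to P(\phi)$ and $\mu_i\to\nu$. Then
\[
P(\phi+t\psi)\ge P(\phi)+t\int\psi\,d\nu\quad\text{for all }t .
\]
The same holds with $\mu_\phi$ in place of $\nu$, since $P(\phi)=P_F(\phi)$. Differentiability forces $\nu=\mu_\phi$. As $\chi(\mu_\phi)<0$ and $\chi$ is upper semicontinuous, $\mu_i$ is expanding for large $i$. This proves (i).
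\end{proof}

\begin{proof}[Proof of Theorem \ref{t.unique}]
Combine Proposition \ref{p.pressure} with Theorem \ref{t.gap}.
\end{proof}

From now on write $b(s)=\theta L^s+(1-\theta)\lambda_u^s$.

\begin{proof}[Proof of Theorem \ref{t.variation}]
Let $s\ge m-1>0$ satisfy $\Delta=-\log b(s)$. At most $\theta d$ preimages of any point lie in $\Omega$, and $\max_{N\setminus\Omega}L(y)<\lambda_u$ by compactness. Hence
\[
\max_x\sum_{g(y)=x}L(y)^s<d\,b(s).
\]
Since $\htop(g)\ge P_F(0)=\log d$, we conclude that
\[
\Gamma(\ph)<\sup\ph+\log d-\Delta\le\inf\ph+\log d\le P(\ph).
\]
Now apply Theorem \ref{t.unique}.
\end{proof}

We will need a second formula for $\Delta$. Let
\[
I(t)=t\log\frac t\theta+(1-t)\log\frac{1-t}{1-\theta},\qquad t_s=\frac{\theta L^s}{b(s)} .
\]
A computation gives
\begin{equation}\label{eq.legendre}
\log b(s)=s\,\ell(t_s)-I(t_s),\qquad(\log b)'(s)=\ell(t_s).
\end{equation}
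At the minimum of the convex function $\log b$ on $[m-1,\infty)$, either $\ell(t_s)=0$, or $s=m-1$ and $\ell(t_s)\ge0$. Therefore
\begin{equation}\label{eq.delta}
\Delta=I(t_*)-(m-1)\ell(t_*),\qquad t_*=\max\{\alpha_*,t_{m-1}\}.
\end{equation}

\section{Proof of Theorem \ref{t.optimal}}\label{s.examples}

We construct maps for which the estimates above are almost equalities. Nearly all inverse branches will send a tiny box back near its center, scaling $m-1$ directions by about $L$ or $\lambda_u$ and flattening the last direction. One further branch folds the resulting sheets back into the box. This produces a horseshoe whose entropy exceeds its folding entropy, and that difference forces two equilibrium states to coexist.

For a compact set $K$ with $g(K)\subset K$, let $h(K)=\htop(g|_K)$, and let $F(K)$ be the maximum of $F$ over invariant measures on $K$.

\begin{proposition}\label{p.construction}
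Let $m,\theta,L,\lambda_u$ be as in Theorem \ref{t.optimal}, let $t\in(\alpha_*,1)$, and let $\eps>0$. There are integers $q,d$ with $1\le q\le\theta d$, and a $C^\infty$ family $(g_\tau)_{\tau\in[0,1]}$ of topologically exact local diffeomorphisms of $\TT^m$ of degree $d$ satisfying (H1) and (H2), with the following properties. The map $g_0$ is uniformly expanding, and $g_1$ has a compact forward invariant set $K$ with
\[
h(K)>\log d-I(t)+(m-1)\ell(t)-\eps,\qquad F(K)<\log d-I(t)+\eps .
\]
\end{proposition}

\subsection{Squeezing and folding}

Write points of $\RR^m$ as $z=(x,y)\in\RR\times\RR^{m-1}$. A \emph{cutoff} is a function $\omega(z)=\prod_i\omega_0(z_i)$, where $\omega_0\colon\RR\to[0,1]$ is smooth, even, compactly supported, nonincreasing on $[0,\infty)$, and equal to $1$ near $0$. For $\eta\in(0,1]$ put
\[
R_{\omega,\eta}(z)=\big(1-(1-\eta)\omega(z)\big)z,\qquad
S_{\omega,\eta}(z)=\big((1-(1-\eta)\omega(z))x,\ y\big).
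\]
Their derivatives along rays and along $x$-lines, respectively, are at least $\eta$. So they are compactly supported diffeomorphisms. Their derivatives are bounded by a constant $C_\omega$ that does not depend on $\eta$ and does not change when $\omega$ is rescaled. Write $\sin y=(\sin y_1,\dots,\sin y_{m-1})$.

\begin{lemma}\label{l.fold}
There is $C_m\ge1$ such that for every $A\ge2$ there is a compactly supported $C^\infty$ diffeomorphism $T=(T^x,T^y)$ of $\RR^m$ with $\|DT\|\le C_m$ and
\[
|T^y(0,y)-\sin y|_\infty\le1/4\quad\text{for }|y|_\infty\le A .
\]
\end{lemma}

\begin{proof}
Let $\eta=1/(4A)$ and fix $i$. Consider the following maps, which fix all the other coordinates:
\[
(x,y_i)\mapsto(y_i,-x),\qquad(x,y_i)\mapsto(x,y_i+\sin x),\qquad(x,y_i)\mapsto(\eta x,y_i).
\]
On any prescribed cube, each agrees with a compactly supported diffeomorphism whose derivative is bounded in terms of $m$ only. For the rotation, extend it from the unit cube and conjugate by a dilation. For the shear, replace $\sin x$ by $\omega(z)\sin x$, where $\omega$ is a fixed cutoff rescaled so much that $|\nabla\omega|<1/2$. For the third map use $S_{\omega,\eta}$.

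With a large enough cube, the composition $T_i$ of these three diffeomorphisms acts by $(x,y_i)\mapsto(\eta y_i,\sin y_i-x)$ on the set $\{|x|\le1/4,\ |y|_\infty\le A\}$, which it maps into itself. Take $T=T_{m-1}\circ\dots\circ T_1$.
\end{proof}

\subsection{Proof of Proposition \ref{p.construction}}

\emph{Step 1: the cells.}
Let $Q=[-\frac12,\frac12]^m$. Choose $\lambda_1<\lambda_u$ and $L_1\in(1,L)$ close to $\lambda_u$ and $L$, so that $\ell_1=t\log L_1+(1-t)\log\lambda_1$ is positive and close to $\ell(t)$. Choose $c<1$ close to $1$, and a cutoff $\omega$ supported in $\inte Q$ and equal to $1$ on $cQ$. Let $k$ be a large odd integer with
\begin{equation}\label{eq.k}
C_\omega/k\le\lambda_1,\qquad C_\omega^{m+1}/k<1/2 .
\end{equation}
Put $d=k^m$ and $q=\lfloor\theta d\rfloor$.

The cube $Q$ is tiled by $d$ cells $Q_j=(Q+j)/k$ with $j\in\ZZ^m$. Call $j$ a \emph{core} index if $Q_j\subset cQ$. The core cells form a cube $Q'$, and their number $d'$ satisfies $d'/d\to c^m$ as $k\to\infty$. Declare $q$ core indices \emph{bad}, reserve one more core index $*$, and call the other $d'-q-1$ core indices \emph{good}. The choices above can be made so that
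\begin{equation}\label{eq.choices}
\begin{split}
H_{q,d'-1}(t)+(m-1)\ell_1&>\log d-I(t)+(m-1)\ell(t)-\eps,\\
H_{q,d}(t)&<\log d-I(t)+\eps .
\end{split}
\end{equation}

\emph{Step 2: the form of the map.}
Since $m\ge2$, there is a diffeomorphism $V$ supported in $\inte Q'$ that moves the centers $j/k$ of the core cells to distinct points $p_j$ on the $x$-axis, and is a translation near each center. To obtain it, move the centers one at a time along arcs that avoid the other points. Choose $r_0\in(0,1/2)$ so that $V$ translates $B(j/k,r_0/k)$ onto $B_j=B(p_j,r_0/k)$ for each core $j$. Choose a cutoff $\omega'$ supported in $\inte Q'$ and equal to $1$ on all the $B_j$. Put $C'=C_{\omega'}\sup\|DV\|$ and $a_*=\lambda_1/C_m$, and fix $\eta\in(0,1)$ with
\begin{equation}\label{eq.eta}
\eta/k<a_*,\qquad\eta C'/k\le\lambda_1,\qquad dL_1(\eta C'/k)^m<1/2 .
\end{equation}

For each core $j$, Step 3 will specify a diffeomorphism $G_j$ of $\RR^m$ with $G_j(z)=\eta z/k$ for $|z|\ge r_0/2$. Let $E$ be the diffeomorphism given on $B_j$ by $p_j+z/k\mapsto p_j+G_j(z)/\eta$, and equal to the identity elsewhere. For a small $\kappa>0$ put
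\[
\Phi=R_{\omega,\eta}\circ S_{\omega',\kappa}\circ E\circ V .
\]
This is the identity near $\partial Q$, so $g=k\Phi^{-1}$ defines a $C^\infty$ covering of $\TT^m$ of degree $d$. Its inverse branches on $Q$ are $\psi_j(z)=\Phi((z+j)/k)$, and the sets $\psi_j(Q)$ tile $Q$. By construction:
\begin{enumerate}[(a)]
\item if $j$ is not a core index, then $\|D\psi_j\|\le C_\omega/k$;
\item if $j$ is a core index and $|z|\ge r_0$, then $\|D\psi_j(z)\|\le\eta C'/k$;
\item if $j$ is a core index and $|z|<r_0$, then
\[
\psi_j(z)=\operatorname{diag}(\kappa,1,\dots,1)\big(\eta p_j+G_j(z)\big).
\]
\end{enumerate}

\emph{Step 3: the maps $G_j$.}
Each $a\in\{a_*,\lambda_1,L_1\}$ exceeds $\eta/k$. So for a sufficiently small $r_1>0$ there are smooth functions $\rho_a$ with $0<\rho_a'\le a$, with $\rho_a(s)=as$ for $s\le r_1$, and with $\rho_a(s)=\eta s/k$ for $s\ge r_0/2$. The radial diffeomorphism $G^a(z)=\rho_a(|z|)z/|z|$ satisfies $\|DG^a\|\le a$.

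Let $n$ be large, and put $n_1=\lfloor tn\rfloor$ and $A=a_*L_1^{n_1}\lambda_1^{n-n_1}$. Then $\frac1n\log A\to\ell_1>0$ as $n\to\infty$. Take $T$ from Lemma \ref{l.fold}. Choose $\varrho>0$ so small that $\varrho L_1^n\sqrt m<r_1$ and that $T_\varrho(z)=\varrho T(z/\varrho)$ is supported in $B(0,\eta r_0/(2k))$. Set
\[
G_j=
\begin{cases}
G^{\lambda_1}&\text{if $j$ is good},\\
(1-\tau)G^{\lambda_1}+\tau G^{L_1}&\text{if $j$ is bad},\\
T_\varrho\circ G^{a_*}&\text{if $j=*$}.
\end{cases}
\]
This defines $g_\tau$. The parameter $\kappa$ is chosen last, and we require $d\kappa L_1^{m+1}<1/2$.

We have $\|D\psi_j\|\le L_1$ everywhere. Moreover $\|D\psi_j(z)\|\le\lambda_1$ unless $j$ is bad, $|z|<r_0$, and $\tau>0$. So $g_0$ is uniformly expanding, and every $g_\tau$ satisfies (H1) and (H2) with
\[
\Omega=\bigcup_{j\text{ bad}}\psi_j(\inte Q).
\]

\emph{Step 4: exactness.}
Let $c_j=\sup_Q\|D\psi_j\|\cdot\sup_Q|\det D\psi_j|$. By (a) and \eqref{eq.k}, the sum of $c_j$ over the non-core indices is less than $1/2$. For a core index, (b) and (c) give
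\[
c_j\le L_1\max\{(\eta C'/k)^m,\kappa L_1^m\}<1/(2d).
\]
Hence $\sum_jc_j<1$. The cylinders $Z=\psi_{j_1}\circ\dots\circ\psi_{j_l}(Q)$ of length $l$ cover $Q$, and
\[
\sum_Z\vol(Z)\diam(Z)\le\sqrt m\Big(\sum_jc_j\Big)^l\longrightarrow0\quad\text{as }l\to\infty .
\]
Suppose a ball $B(z,2s)\subset Q$ contains no cylinder. Then all cylinders meeting $B(z,s)$ have diameter at least $s$, so the sum is at least $s\vol B(z,s)$ for every $l$. This is impossible. Thus every nonempty open set contains a cylinder, and $g_\tau^l$ maps a cylinder of length $l$ onto $\TT^m$.

\emph{Step 5: the horseshoe.}
Let $\tau=1$. Let $W$ be the set of words $w=(j_1,\dots,j_n)$ with $n_1$ bad and $n-n_1$ good letters, and put $\psi_w=\psi_*\circ\psi_{j_n}\circ\dots\circ\psi_{j_1}$. By (c) and the choice of $\varrho$,
\[
\varrho^{-1}\psi_w(\varrho z)\longrightarrow\big(0,T^y(0,Ay)\big)\quad\text{as }\kappa\to0,
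\]
uniformly for $z=(x,y)\in Q$. So for small $\kappa$ and every $w\in W$,
\begin{equation}\label{eq.sine}
\varrho^{-1}\psi_w(\varrho z)=(0,\sin Ay)+e_w(z),\qquad|e_w(z)|_\infty\le1/2 .
\end{equation}
For large $A$, the interval $[-\frac12,\frac12]$ contains at least $A/10$ disjoint closed intervals on which $\sin(A\,\cdot)$ increases from $-1$ to $1$. Taking products, we get a family $\mathcal J$ of at least $(A/10)^{m-1}$ disjoint boxes. Each $J\in\mathcal J$ is mapped homeomorphically onto $[-1,1]^{m-1}$ by $y\mapsto\sin Ay$. Let $\sigma_J$ be the inverse map, and let $D_J=[-\frac12,\frac12]\times J$.

Let $(w_l,J_l)_{l\in\ZZ/p\ZZ}$ be a periodic sequence in $W\times\mathcal J$. The formulas
\[
x'_{l+1}=e^x_{w_l}(z_l),\qquad y'_l=\sigma_{J_l}\big(y_{l+1}-e^y_{w_l}(z_l)\big)
\]
define a continuous map $(z_l)\mapsto(z_l')$ of $\prod_lD_{J_l}$ into itself. It has a fixed point by Brouwer's theorem. By \eqref{eq.sine}, this point satisfies $\varrho z_{l+1}=\psi_{w_l}(\varrho z_l)$ for all $l$.

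The compact sets $\psi_w(\varrho D_J)$ are pairwise disjoint. Let $K_0$ be the set of points whose forward orbit under $g_1^{n+1}$ stays in their union. The itinerary map from $K_0$ to the full shift on $W\times\mathcal J$ is continuous. Its image contains all periodic sequences, so it is onto. Hence $K=\bigcup_{i=0}^ng_1^i(K_0)$ satisfies
\[
h(K)\ge\frac1{n+1}\log\Big[\binom n{n_1}q^{n_1}(d'-q-1)^{n-n_1}(A/10)^{m-1}\Big].
\]
As $n\to\infty$, the right side tends to $H_{q,d'-1}(t)+(m-1)\ell_1$.

Every orbit in $K$ visits $\Omega$ with frequency $n_1/(n+1)$, and every point of $K$ has exactly $q$ preimages in $\Omega$. By concavity, $F(K)\le H_{q,d}(n_1/(n+1))$, which tends to $H_{q,d}(t)$. For large $n$ the proposition now follows from \eqref{eq.choices}. \qed

\subsection{The attractors}

Let $\mathbb D$ be the closed unit ball of $\mathbb C^m$, let $M=\TT^m\times\mathbb D$, and let $\pi$ be the first projection. Define
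\[
f_\tau(z,v)=\big(g_\tau(z),\ \iota(z)+\lambda_sv\big),\qquad\iota(z)=\frac1{2\sqrt m}\big(e^{2\pi iz_1},\dots,e^{2\pi iz_m}\big).
\]
Distinct points with the same image under $g_\tau$ are uniformly separated. So for small $\lambda_s<1/L$, each $f_\tau$ embeds $M$ in its interior and satisfies (H3).

The fiber $\Lambda_z$ consists of the points $(z,\sum_{n\ge1}\lambda_s^{n-1}\iota(z^{(n)}))$, where $(z^{(n)})$ is a backward orbit of $z$. Lifting a shortest path from $z$ to $z'$ moves $z^{(n)}$ by at most $L^n\dist(z,z')$. Since $\lambda_sL<1$, this gives (H4), and in fact gives invariant Lipschitz holonomies between nearby fibers. It therefore suffices to find two ergodic equilibrium states for the base map.

\subsection{The case $\Delta\ge0$}

By \eqref{eq.delta}, we can choose $t$ slightly larger than $t_*$ so that $\ell(t)>0$ and $I(t)-(m-1)\ell(t)<\delta$. With $\eps$ small, Proposition \ref{p.construction} gives $g=g_1$ and $K$ such that
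\[
F(K)<h(K),\qquad\log d-h(K)<\delta .
\]
By the proof of Theorem \ref{t.variation}, the zero potential satisfies condition (i) of Theorem \ref{t.gap}. So $h(K)\le\htop(g)=\log d$, and there is a unique invariant measure $\mu_0$ with $F(\mu_0)=\log d$. It has $\chi(\mu_0)<0$. Fix $u_1>0$ with
\[
\log d-h(K)<u_1<\min\{\delta,\ \log d-F(K)\}.
\]
Let $v\ge0$ be a smooth function with zero set $K$, and let $\phi_i=e^{-iv}-1$. These functions take values in $[-1,0]$ and decrease to $\mathbf 1_K-1$.

We claim that for large $i$:
\begin{enumerate}
\item for all $u\in[0,u_1]$, every $F$-maximizer for $u\phi_i$ has $\chi<0$;
\item $P_F(u_1\phi_i)<h(K)$.
\end{enumerate}
Consider any subsequence along which $u^{(i)}\to u$ in $[0,u_1]$ and $F$-maximizers $\mu_i$ for $u^{(i)}\phi_i$ converge to some $\mu$. Put $p=\mu(K)$. We have $P_F(u^{(i)}\phi_i)\ge\log d-u^{(i)}$, and monotonicity gives $\limsup\int\phi_i\,d\mu_i\le p-1$. Therefore
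\begin{align*}
\log d-u\le\limsup P_F(u^{(i)}\phi_i)&\le F(\mu)-u(1-p)\\
&\le pF(K)+(1-p)(\log d-u).
\end{align*}
Since $F(K)<\log d-u$, we get $p=0$ and $F(\mu)=\log d$. Thus $\mu=\mu_0$ and $P_F(u^{(i)}\phi_i)\to\log d-u$. Now (1) follows from upper semicontinuity of $\chi$, and (2) follows from $\log d-u_1<h(K)$.

Fix a large $i$ and write $\phi=\phi_i$. As $\phi$ vanishes on $K$, we have $P(u_1\phi)\ge h(K)>P_F(u_1\phi)$. So the open condition $\Pne(u\phi)<P(u\phi)$ holds at $u=0$ and fails at $u=u_1$. Let $u_c\in(0,u_1]$ be the first value at which it fails.

For $u<u_c$ we have $P(u\phi)=P_F(u\phi)$, and by continuity this also holds at $u_c$. By (1) and Proposition \ref{p.spectral}, $u_c\phi$ has an expanding ergodic equilibrium state.

On the other hand, there are nonexpanding ergodic measures $\nu_j$ with $h_{\nu_j}+u_c\int\phi\,d\nu_j\to P(u_c\phi)$. By Newhouse's theorem a limit point $\nu$ is an equilibrium state, and $\chi(\nu)\ge0$ by upper semicontinuity. Some ergodic component of $\nu$ is thus a nonexpanding equilibrium state. The potential $\ph=u_c\,\phi\circ\pi$ has oscillation less than $\delta$, as required.

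\subsection{The case $\Delta<0$}

Here $b(m-1)>1$. Decreasing $L$ only strengthens (H1). For some value in $(1,L)$ we have $b(m-1)=1$, and then $b(m-\frac32)<1$ by strict convexity. Replacing $L$ by a number slightly above that value, we may assume that
\[
b(m-\tfrac32)<1<b(m-1).
\]
Since $b(0)=1$, convexity and \eqref{eq.legendre} give
\[
b(m-2)\le1,\qquad\ell(\theta)<0,\qquad\ell(t_{m-1})>0 .
\]
Apply Proposition \ref{p.construction} with $t=t_{m-1}$ and $\eps<\log b(m-1)$. By \eqref{eq.legendre}, $\htop(g_1)>\log d$.

For any $\tau$, an invariant measure $\mu$ with $F(\mu)=\log d$ gives equal weight to all preimages. Hence $\mu(\Omega)\le\theta$ and $\chi(\mu)\le\ell(\theta)<0$. By Proposition \ref{p.spectral}, $\LL_0$ has a spectral gap and $g_\tau$ has an expanding ergodic measure of entropy $\log d$.

Next let $\mu$ be ergodic for $g_\tau$ with $h_\mu>\log d$. By Lemma \ref{l.folding}, $\chi(\mu)>0$. If $\mu$ had at most $m-2$ negative exponents, then that lemma and \eqref{eq.gibbs} would give
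\[
h_\mu\le F(\mu)+(m-2)\int a_1\,d\mu\le\log d+\log b(m-2)\le\log d .
\]
So $\mu$ has at least $m-1$ negative exponents, and by Ruelle's inequality the remaining one is positive. Katok's theorem now shows that
\[
U=\{\tau\in[0,1]:\htop(g_\tau)>\log d\}
\]
is open in $[0,1]$. This set contains $1$ but not $0$. Hence $\tau_c=\inf U$ is not in $U$, and $\htop(g_{\tau_c})=\log d$.

Choose $\tau_j\in U$ with $\tau_j\to\tau_c$, and ergodic measures $\nu_j$ for $g_{\tau_j}$ with entropy larger than $\log d$. Passing to a subsequence, $\nu_j$ converges to a $g_{\tau_c}$-invariant measure $\nu$. Newhouse's theorem, applied to the $C^\infty$ map $(s,z)\mapsto(s,g_{\sin^2(\pi s)}(z))$ of $\TT^{m+1}$, gives $h_\nu(g_{\tau_c})\ge\log d$. Also $\chi(\nu)\ge0$, because $\chi$ is an infimum of functions that are continuous in the pair $(\tau,\mu)$.

Some ergodic component of $\nu$ is therefore a nonexpanding measure of maximal entropy for $g_{\tau_c}$. The expanding measure found above is a second one. This finishes the proof of Theorem \ref{t.optimal}. \qed

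\end{document}
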